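\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ka}{\mathcal A}
\newcommand{\kb}{\mathcal B}
\newcommand{\kc}{\mathcal C}
\newcommand{\kd}{\mathcal D}
\newcommand{\kf}{\mathcal F}
\newcommand{\kh}{\mathcal H}
\newcommand{\kl}{\mathcal L}
\newcommand{\ko}{\mathcal O}
\newcommand{\kp}{\mathcal P}
\newcommand{\kt}{\mathcal T}
\newcommand{\IC}{\mathbb C}
\newcommand{\ID}{\mathbb D}
\newcommand{\IH}{\mathbb H}
\newcommand{\IN}{\mathbb N}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\pd}{\mathfrak D}
\newcommand{\eps}{\varepsilon}
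\newcommand{\GLT}{\widetilde{Gl}{}_2^+(\IR)}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\len}{len}

\title[Limiting hearts at cusps]{Limiting hearts and geodesics at the cusps of the K\"ahler moduli space of a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hartmann described the stability conditions on a K3 surface which lie over a linear degeneration to a standard cusp of the K\"ahler moduli space. He asked for all limiting hearts at a cusp, and conjectured that every geodesic into a cusp is linear.
(1) At every zero-dimensional cusp we give the exact list of limiting hearts of paths whose K\"ahler class stays in a closed Weyl chamber. This covers all paths if the surface attached to the cusp has no $(-2)$-curve.
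(2) If the surface of a standard cusp has infinitely many $(-2)$-curves, we construct uncountably many limiting hearts which are not on the list.
(3) We classify the geodesics converging to a cusp. The conjecture fails in every Picard rank greater than one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We fix a complex projective K3 surface $X$ of Picard rank $\rho$, with derived category $\kd=\kd^b(X)$ and numerical Grothendieck group $N$. Let $\pd^+$ be the distinguished component of
\[ \{[z]\in\mathbb P(N_\IC)\mid z.z=0,\ z.\bar z>0\}, \]
and let $\Gamma\subset O(N)$ be the image of $\Aut(\kd)$. The K\"ahler moduli space is $KM=\Gamma\backslash\pd^+$. It receives a map $\pi\colon\Stab^\dagger(X)\to KM$ from Bridgeland's component of the stability manifold \cite{Br2}. The zero-dimensional cusps of its Baily--Borel compactification are the orbits $[v]$ of primitive isotropic vectors. To such a cusp belongs a twisted K3 surface $(Y,\alpha)$ with $\kd^b(Y,\alpha)\cong\kd$, see \cite{Ma}. The cusp is called \emph{standard} if $v.N=\IZ$, and then $\alpha$ is trivial.

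For a path $\sigma(t)$ of stability conditions, let $\lim\ka(\sigma(t))$ be the category of objects which belong to the heart of $\sigma(t)$ for all $t\gg0$. If this category is the heart of a bounded t-structure, we call it the \emph{limiting heart} of the path.

Hartmann \cite[Thm.~5.5]{Ha} found $\Coh(Y)$ among the limiting hearts at a standard cusp and asked what the others are. His main theorem \cite[Thm.~5.3]{Ha} treats paths over a \emph{linear degeneration}, that is, a ray $x_0+ity_0$ in the tube domain at $v$. Up to an equivalence and the action of $\GLT$, such a path is $\sigma_Y^*(\beta,t\omega)$, and the heart of the latter is constant. Here $\sigma_Y^*$ is the extension to nef classes of Bridgeland's construction.

Several other particular limits on surfaces have been studied: the large volume limit in \cite{Ba1} and recently in \cite{Xu}, the approach to an elliptic fibre class in \cite{LLM}, \cite{CLSY}, and the approach to a contraction in \cite{TX}. For boundary t-structures on abelian surfaces see \cite{Po2}, and for limits of stability conditions with constant heart see \cite{RV}. Our subject is the set of all limits at a cusp.

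\subsection{Limiting hearts}
We call a heart \emph{pointed} if none of its non-zero objects has numerical class zero. Put $\ID=R\mathcal Hom(-,\ko_Y)[2]$. A heart in $\kd^b(Y,\alpha)$ is \emph{elementary} if, up to shift, it is a pointed tilt of $\Coh(Y,\alpha)$ or the image under $\ID$ of a pointed tilt of $\Coh(Y,\alpha^{-1})$.

A path converging to a cusp is \emph{tame} if the imaginary part $y(t)$ of its tube coordinate eventually stays in one closed Weyl chamber. There is no condition on the real part, on the rates of growth, or on the $\GLT$-component. Paths over linear degenerations are tame.

\begin{thm*}[\ref{lift}, \ref{necessity}, \ref{realisation}]
Let $[v]$ be a zero-dimensional cusp of any divisibility.
\begin{enumerate}
\item Every tame path with $\pi(\sigma(t))\to[v]$ has the form
\[ \sigma(t)=\Phi_*\big(\sigma_Y^*(\beta(t),\omega(t))\cdot g(t)\big),\qquad t\gg0, \]
with $\Phi\colon\kd^b(Y,\alpha)\xrightarrow{\sim}\kd$, nef classes $\omega(t)$ and $g(t)\in\GLT$.
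\item If such a path has a limiting heart, then this is the image under $\Phi$ of an elementary heart.
\item The image under $\Phi$ of every elementary heart is the limiting heart of a tame path with $\pi(\sigma(t))\to[v]$.
\end{enumerate}
\end{thm*}

Part (1) is a mild extension of Hartmann's lifting argument, and most of the work goes into (3). If $Y$ has no $(-2)$-curve, every path is tame and the theorem answers Hartmann's question completely. For $\rho=1$ the limiting hearts come from the cuts in the ordered set of reduced Hilbert polynomials (Corollary \ref{rankone}).

\subsection{Exotic hearts}
One would like to drop the word ``tame''. This is impossible, even if all Fourier--Mukai partners are allowed.

\begin{thm*}[\ref{exotic}]
Let $[v]$ be a standard cusp whose surface $Y$ contains infinitely many $(-2)$-curves. Then there are uncountably many limiting hearts at $[v]$ which are not elementary under any equivalence of $\kd$ with the derived category of a twisted K3 surface.
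\end{thm*}

These hearts arise from infinite products of spherical twists. A K3 surface with a finite, non-zero number of $(-2)$-curves has finite automorphism group \cite[Ch.~8 and 15]{Hu}. Hence the two theorems give the following.

\begin{cor*}
Let $[v]$ be a standard cusp with $\Aut(Y)$ infinite. All limiting hearts at $[v]$ are elementary up to equivalence if and only if $Y$ has no $(-2)$-curve.
\end{cor*}

We do not decide whether exotic limits exist when the number of $(-2)$-curves is finite and non-zero, and we construct them only at standard cusps.

\subsection{Geodesics}
Hartmann conjectured that every geodesic converging to a zero-dimensional cusp is a linear degeneration, and noted that this holds for $\rho=1$ \cite[Conj.~5.10]{Ha}.

\begin{thm*}[\ref{geodesics}, \ref{geodesiclimit}]
Let $\rho\geq2$. The geodesics converging to a zero-dimensional cusp are the curves
\[ x_0+ie^t\eta+\tau(t)\eta', \]
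where $\eta,\eta'$ are isotropic and $\tau$ is a geodesic of the upper half plane subject to explicit conditions. At every such cusp some of them are not linear degenerations.

A path of stability conditions over a non-linear geodesic has the form (1) if and only if $\eta$ lies in the closure of a Weyl chamber. In that case the hearts of $\sigma_Y^*(\beta(t),\omega(t))$ converge to an explicit tilt of $\Coh(Y,\alpha)$.
\end{thm*}

\subsection{Notation}
Paths are continuous, and a \emph{heart} is the heart of a bounded t-structure. If a heart $\ka$ is contained in $\lim\ka(t)$, then the cohomology objects of any given object with respect to $\ka$ and $\ka(t)$ agree for $t\gg0$. In particular $\ka=\lim\ka(t)$. The \emph{tilt} at a torsion pair $(\kt,\kf)$ is $\langle\kf[1],\kt\rangle$. A heart whose objects have cohomology sheaves $\kh^i$ only for $i=-1,0$ is a tilt of the category of sheaves \cite[Lem.~1.1.2]{Po1}.

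On $(Y,\alpha)$, a \emph{sheaf} is a coherent $\alpha$-twisted sheaf. As in \cite{Yo} we fix a locally free sheaf $V\neq0$, with $V=\ko_Y$ if $\alpha=1$, and put
\[ \ch(E)=\frac{\ch(E\otimes V^\vee)}{\sqrt{\ch(V\otimes V^\vee)}}=(r,c,d)\in\IZ\oplus\NS(Y)_\IQ\oplus\IQ . \]
We write numerical classes as such triples. They form a lattice, and a skyscraper sheaf $\ko_p$ has class $v_0=(0,0,1)$. We have $-\chi(E,E)=c^2-2rd-2r^2$, so that
\begin{equation}\label{simple}
c^2-2rd\geq0\qquad\text{for a simple sheaf of positive rank.}
\end{equation}
For $b\in\NS(Y)_\IR$ put $d^b=d-b.c+\frac12b^2r$.

\section{Geometry of the period domain}

\subsection{Convergence to a cusp}
Let $v\in N$ be primitive and isotropic, and let $L=v^\perp/\IZ v$. A point of $\pd^+$ has a unique representative $z$ with $z.v=-1$. It is determined by its class $x+iy$ modulo $\IC v$, and we write $z=\Exp_v(x+iy)$. Here $x$ runs through an affine space over $L_\IR$, and $y$ through a component $C^+$ of the positive cone of $L_\IR$ \cite[Sec.~2.1]{Ha}. For an arbitrary representative,
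\begin{equation}\label{height}
y^2=z.\bar z\,/\,2|z.v|^2 .
\end{equation}
The walls $l^\perp$, for $l\in L$ with $l^2=-2$, are locally finite in $C^+$ and cut it into \emph{Weyl chambers}.

Let $\Gamma_v$ be the stabiliser of $v$. The images of the sets
\[ U(y_0)=\Gamma_v\cdot\{x+iy\mid y\in y_0+C^+\},\qquad y_0\in C^+, \]
form a basis for the traces on $KM$ of the neighbourhoods of $[v]$, see \cite[2.2]{Lo}. For $y_0$ sufficiently large, $U(y_0)$ meets $\gamma U(y_0)$ only if $\gamma v=\pm v$ \cite[Thm.~4.9]{BB}.

\begin{defn}
A path in $\pd^+$ \emph{tends to $v$} if it eventually lies in every $U(y_0)$. It is \emph{tame} if moreover $y(t)$ lies in one closed Weyl chamber for all $t\gg0$. We use the same words for a path in $\Stab^\dagger(X)$ whose image in $\pd^+$ has these properties.
\end{defn}

By connectedness, a path converges to $[v]$ in the quotient if and only if it tends to some vector of $\Gamma v$, which we rename $v$. In that case $y(t)^2\to\infty$.

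Let $L^+=(L\cap\overline{C^+})\setminus\{0\}$ and $m(y)=\min\{y.l\mid l\in L^+\}$.

\begin{lem}\label{core}
A path tends to $v$ if and only if $m(y(t))\to\infty$.
\end{lem}
\begin{proof}
The condition is necessary, since $m\geq m(y_0)$ on $U(y_0)$.

By reduction theory \cite[Ch.~II]{AMRT} there are $l_1,\dots,l_k\in L^+$ spanning a cone whose $\Gamma_v$-translates cover $C^+$. Consider a sequence $y_n=\sum a_{n,j}l_j$ with $a_{n,j}\geq0$ and $m(y_n)\to\infty$. We may assume that each coefficient is bounded or tends to infinity. Let $l$ be the sum of the $l_j$ with unbounded coefficient. Then $l\neq0$. If $l$ were isotropic, these $l_j$ would be proportional to $l$ and $y_n.l$ would be bounded. So $l\in C^+$, and $y_n\in y_0+C^+$ for any given $y_0$ and $n\gg0$.
\end{proof}

\subsection{Geodesics}
We give $\pd^+$ its invariant metric. Geodesics of $KM$ are by definition the images of geodesics of $\pd^+$.

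\begin{thm}\label{geodesics}
Let $\rho\geq2$. Up to an affine change of parameter, the geodesics tending to $v$ are exactly the curves
\begin{equation}\label{geod}
x_0+ie^t\eta+\tau(t)\eta',
\end{equation}
where $\eta,\eta'\in\partial C^+$ are linearly independent, $\tau$ is a geodesic of speed $\kappa$ in $\IH$, and one of the following holds.
\begin{itemize}
\item[(I)] $\tau(t)=ie^{\kappa t}$ and $0<\kappa\leq1$.
\item[(II)] $\tau(t)$ is bounded for $t\to\infty$, $0\leq\kappa<1$, the line $\IR\eta$ is irrational, and $(\eta.l)^\kappa(\eta'.l)\to\infty$ as $\eta.l\to0$ with $l\in L^+$.
\end{itemize}
The image in $KM$ is a linear degeneration only in case (I) with $\kappa=1$. Any other of these geodesics is tame if and only if $\eta$ lies in the closure in $L_\IR$ of a Weyl chamber.
\end{thm}

\begin{proof}
Regard points of $\pd^+$ as positive planes. Geodesics through $P$ are orbits of one-parameter groups whose generator exchanges $P$ and $P^\perp$ \cite[Sec.~5.4]{Ha}. By the singular value decomposition, a non-constant geodesic is given by $z(t)=w_1(t)+iw_2(t)$ with
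\[ w_j(t)=\cosh(a_jt)\,p_j+\sinh(a_jt)\,n_j,\qquad a_1>0,\quad a_1\geq a_2\geq0 . \]
Here $p_1,p_2,n_1,n_2$ are pairwise orthogonal, $p_j^2=1$ and $n_j^2=-1$. Let $N'$ be their span, and put $e_j=p_j+n_j$.

Suppose that the geodesic tends to $v$. Then $z(t).v\to0$ by \eqref{height}. So $v$ is orthogonal to $e_1,e_2$ if $a_2>0$, and to $e_1,p_2$ if $a_2=0$. In both cases the orthogonal complement of the two vectors is negative semi-definite, with radical contained in $N'$. Hence $v\in N'$.

The planes in $N'$ form a totally geodesic copy of $\IH\times\IH$. In tube coordinates it is $\{x_0+\tau_1\eta+\tau_2\eta'\}$, where $\eta,\eta'$ span the isotropic lines of $(v^\perp\cap N')/\IR v$. Thus $\tau_1(t),\tau_2(t)$ are geodesics of $\IH$, and
\[ y^2=2(\eta.\eta')\Im\tau_1\Im\tau_2\longrightarrow\infty . \]
A geodesic of speed $\kappa$ in $\IH$ either runs vertically upwards, or is bounded for $t\to\infty$ with imaginary part $\asymp e^{-\kappa t}$. We obtain \eqref{geod}, where either (I) holds, or $\tau$ is bounded and $\kappa<1$.

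In case (I) the curve tends to $v$. In the bounded case, by Lemma \ref{core}, it fails to do so exactly when there are $t_n\to\infty$ and $l_n\in L^+$ such that $e^{t_n}\eta.l_n$ and $e^{-\kappa t_n}\eta'.l_n$ are bounded. If $\IR\eta$ is rational, such sequences exist. Otherwise $\eta.l>0$ on $L^+$. Such sequences then give $\eta.l_n\to0$ with $(\eta.l_n)^\kappa(\eta'.l_n)$ bounded, and for the converse we put $e^{-t_n}=\eta.l_n$. This proves the classification.

If $a_2=0$, then $y(t)$ is proportional to the class of $p_2$, so we are in case (I) with $\kappa=1$. This case is linear. If $a_2>0$, two distinct planes of the geodesic meet only in $0$. On the other hand, all planes of a linear degeneration have a line in common. So the geodesic meets each of the countably many $\Gamma$-translates of a linear degeneration in at most one point, and no arc of its image is linear.

In the non-linear cases $e^{-t}y(t)$ moves along a segment towards $\eta$. If it ends in a closed chamber, this contains $\eta$. Conversely let $\eta\in\overline W$ for a chamber $W$. A wall crossing the open segment separates its initial point from $W$, and there are only finitely many such walls. So the geodesic is tame.
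\end{proof}

For example, $i(t^2\eta+t\eta')$ is a counterexample to the conjecture at every zero-dimensional cusp.

\section{Stability conditions near a cusp}

\subsection{Sheaves}
Let $h\in\NS(Y)_\IR$ be nef and put $\mu_h=h.c/r$. A torsion free sheaf is $\mu_h$-stable if all non-zero subsheaves of smaller rank have smaller slope. A stable sheaf is simple, because its non-zero endomorphisms are injective.

Harder--Narasimhan filtrations for $\mu_h$ exist \cite{GKP}, and the proof applies to twisted sheaves. Indeed, consider the largest rank in which the supremum of the slopes of subsheaves is approached. Two saturated subsheaves of this rank with slope close to the supremum coincide, since their sum also has slope close to it. So the supremum is attained.

We write $\mu_h^\pm$ for the extremal slopes of the torsion free quotient, with $\mu_h^-=+\infty$ for a torsion sheaf. If $h^2=1$ and $G$ is semi-stable, then \eqref{simple} for its stable factors and the Hodge index theorem give
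\begin{equation}\label{bog}
d^b(G)\leq\tfrac12r(G)\,(\mu_h(G)-h.b)^2 .
\end{equation}
We need a form of Grothendieck's boundedness lemma.

\begin{lem}\label{groth}
Let $E$ be a sheaf and $\omega$ a nef class with $\omega^2>0$. Consider a set of subsheaves $A\subset E$ on which $\omega.c(A)$ is bounded below. Then $(r,c)(A)$ takes finitely many values modulo classes of curves orthogonal to $\omega$. If $\omega$ is ample, $d(A)$ is bounded above.
\end{lem}
\begin{proof}
Filter $E$ by its torsion subsheaf $E_0$ and by torsion free sheaves $E_j$ without non-zero subsheaves of smaller rank. Let $A_j\subset E_j$ be induced by $A$. The class $c(A_0)$ takes finitely many values, and $\chi(V,A_0)\leq\dim\Hom(V,E_0)$ bounds $d(A_0)$.

For $j>0$, either $A_j=0$ or $c(E_j)-c(A_j)$ is effective of bounded degree. Irreducible curves have $C^2\geq-2$, so those of bounded degree have finitely many classes. This gives the first claim. The second follows from \eqref{simple}, as $A_j$ is simple or zero.
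\end{proof}

\subsection{Charts}
For $\beta,\omega\in\NS(Y)_\IR$ put
\[ Z_{\beta,\omega}=-d^\beta+\tfrac12(\omega^2-2)\,r+i\,\omega.(c-r\beta). \]
This is the pairing with $\Exp_{v_0}(\beta+i\omega)$. For ample $\omega$, let $\ka(\beta,\omega)$ be the tilt whose torsion class consists of the sheaves with $\mu_\omega^->\beta.\omega$. We use the following results.

\begin{thm}[{\cite{Br2}, \cite[Sec.~3.1]{HMS}, \cite[Sec.~6--7]{BM}}]\label{known}\leavevmode
\begin{enumerate}
\item The central charge makes $\Stab^\dagger(X)$ a covering of the set $\kp_0^+$ of those $z\in N_\IC$ whose real and imaginary parts span an oriented plane in $\pd^+$, and which are orthogonal to no $(-2)$-vector of $N$.
\item For ample $\omega$ with $\omega^2>2$, the pair $\sigma_Y(\beta,\omega)=(\ka(\beta,\omega),Z_{\beta,\omega})$ is a stability condition, continuous in $(\beta,\omega)$, in which all $\ko_p$ are stable of phase $1$. Conversely, a stability condition with this last property and central charge $Z_{\beta,\omega}\in\kp_0^+$, $\omega^2>2$, has $\omega$ ample and equals $\sigma_Y(\beta,\omega)$.
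\item Let $v$ be primitive and isotropic. For $\sigma$ in a dense subset of $\Stab^\dagger(X)$ there are a twisted K3 surface and an equivalence $\Phi\colon\kd^b(Y,\alpha)\to\kd$ such that all $\Phi(\ko_p)$ are $\sigma$-stable, of class $v$ and of the same phase.
\end{enumerate}
\end{thm}

A \emph{chart at $v$} is an equivalence $\Phi\colon\kd^b(Y,\alpha)\to\kd$ which maps $v_0$ to $v$ and the $\sigma_Y(\beta,\omega)$ into $\Stab^\dagger(X)$. It identifies $\NS(Y)$ with $L$, and the ample cone with a Weyl chamber. If $\omega$ is nef, $\omega^2>2$ and $Z_{\beta,\omega}\in\kp_0^+$, we put $\sigma_Y^*(\beta,\omega)=\lim_{s\downarrow0}\sigma_Y(\beta,\omega+sH)$ with $H$ ample, following \cite[Lem.~4.8]{Ha}.

\begin{prop}\label{lift}
A path $\sigma(t)$ tending to $v$ is tame if and only if
\[ \sigma(t)=\Phi_*\big(\sigma_Y^*(\beta(t),\omega(t))\cdot g(t)\big),\qquad t\gg0, \]
for a chart $\Phi$ at $v$ and paths $\beta(t)$, $\omega(t)$, $g(t)$ with $\omega(t)$ nef.
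\end{prop}
\begin{proof}
A path of this form is tame. Conversely let $y(t)\in\overline W$ and $y(t)^2>2$. Acting by a path in $\GLT$, we make the central charge equal to $\Exp_v(x(t)+iy(t))$.

The convex set $\Omega=\{x+iy\mid y\in W,\ y^2>2\}$ is mapped into $\kp_0^+$. Indeed, a vector $\delta$ orthogonal to $\Exp_v(x+iy)$ has $\delta^2\leq-(\delta.v)^2y^2$. If $\delta^2=-2$, this forces $\delta.v=0$, and then $y$ lies on a wall.

Lift the homotopy $x(t)+i(y(t)+sH)$, with $H\in W$ and $s\in[0,1]$, starting from $\sigma(t)$. For $s>0$ the lift lies in a single sheet over $\Omega$. The $\GLT$-orbit of this sheet is open, so Theorem \ref{known}(3) applies to a point of the sheet. After an even shift of $\Phi$, this point is some $\Phi_*\sigma_Y(\beta,\omega)$ by Theorem \ref{known}(2). By uniqueness of lifts, the whole sheet is of this form. Now let $s\to0$.
\end{proof}

The next lemma reduces the convergence of hearts to countably many conditions. Let $\Bbbk\subset\IC$ be a countable algebraically closed field over which $(Y,\alpha)$, its $(-2)$-curves, and a set of generators of its numerical Grothendieck group are defined. We call two objects \emph{conjugate} if they lie in the same orbit of $\Aut(\IC/\Bbbk)$.

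\begin{lem}\label{galois}
There are countably many conjugacy classes of objects in $\kd^b(Y,\alpha)$. Conjugation preserves numerical classes and the slicing of every $\sigma_Y^*(\beta,\omega)$.
\end{lem}
\begin{proof}
Every object is defined over an algebraically closed subfield of finite transcendence degree over $\Bbbk$. Such a field is countable, and any two of the same degree are conjugate.

Conjugation is exact on sheaves and preserves $\chi$, hence numerical classes. The slicing of $\sigma_Y(\beta,\omega)$ is defined in these terms, and the statement passes to the limits $\sigma_Y^*$.
\end{proof}

\subsection{Rotated hearts}
For $b\in\NS(Y)_\IR$ and $a>0$ consider the linear form
\[ \ell_{b,a}=d^b-\tfrac12a^2r . \]
Given an ample class $H$ with $H^2=1$ and a number $\xi$ with $|\xi|<a$, define $\beta$, $\omega$ and $\phi\in(0,1)$ by
\begin{equation}\label{param}
\beta=b+\xi H,\qquad\omega=\sqrt{a^2+2-\xi^2}\,H,\qquad\cot(\pi\phi)\,\omega=\xi H .
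\end{equation}
Every triple $(\beta,\omega,\phi)$ with $\omega$ ample, $\omega^2>2$ and $0<\phi<1$ arises in this way. One computes $\Im(e^{-i\pi\phi}Z_{\beta,\omega})=\sin(\pi\phi)\,\ell_{b,a}$. Let $\kp$ be the slicing of $\sigma_Y(\beta,\omega)$ and put
\[ \kb(b,a)=\kp(\phi,\phi+1]. \]
The first claim below is an instance of the known fact that a heart does not change when only the real part of the central charge is deformed, see \cite{Ba2}, \cite{Li}.

\begin{lem}\label{sandwich}
The heart $\kb(b,a)$ is independent of $H$ and $\xi$. Its objects $E$ have cohomology sheaves in degrees $-2,-1,0$, and $\kh^{-2}(E)$ is torsion free. For every ample $H$ with $H^2=1$,
\[ \mu_H^+(\kh^{-2}E)\leq H.b-a,\qquad\mu_H^-(\kh^0E)\geq H.b+a . \]
\end{lem}
\begin{proof}
The set of pairs $(H,\xi)$ is connected. So it suffices to compare two nearby stability conditions $\sigma,\tau$ with the same $\Im Z$. Let $E\in\ka(\sigma)$, and let $E_+$ and $E_-$ be the parts of its $\tau$-filtration of phase $>1$ and $\leq0$. The truncation triangles show that $E_+\in\kp_\sigma(0,1]$ and $E_-\in\kp_\sigma(0,1)$. Comparing the signs of $\Im Z$ gives $E_\pm=0$. Hence the hearts agree.

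An object of $\kb(b,a)$ sits in a triangle $E_1[1]\to E\to E_0$ with $E_0,E_1\in\ka(b+\xi H,H)$. Thus $\kh^{-2}E=\kh^{-1}E_1$ and $\kh^0E=\kh^0E_0$. Let $\xi$ tend to $-a$ and to $a$, respectively.
\end{proof}

\section{Limits along tame paths}

\subsection{Arbitrary tame paths}
Let $\kp$ be the slicing of $\sigma_Y^*(\beta,\omega)$, let $0\leq\phi<1$, and let $E\in\kp(\phi,\phi+1]$. For small $\eps>0$, the phases of $E$ lie in the open interval $(\phi+\eps,\phi+\eps+1)$. This remains true for an ample class $\omega'$ close to $\omega$. By \eqref{param},
\begin{equation}\label{perturb}
E\in\kb(b,a)\quad\text{with}\quad b=\beta-\cot(\pi(\phi+\eps))\,\omega',\quad a^2\geq\omega'^2-2 .
\end{equation}
If $\phi=0$, then $H.b\to-\infty$ as $\eps\to0$, and Lemma \ref{sandwich} gives $\kh^{-2}E=0$. So the heart of $\sigma_Y^*(\beta,\omega)$ is a tilt of $\Coh(Y,\alpha)$. Its torsion class is therefore
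\begin{equation}\label{wallheart}
\{E\mid Z_{\beta,\omega}(G)\in\IH\cup\IR_{<0}\text{ for all quotients }G\neq0\text{ of }E\}.
\end{equation}

\begin{thm}\label{necessity}
Let $\sigma(t)$ be a tame path tending to $v$, and let $\Phi$ be the chart of Proposition \ref{lift}. If $\Phi(\ka)$ is the limiting heart of $\sigma(t)$, then $\ka$ is elementary.
\end{thm}
\begin{proof}
A non-zero object of $\ka$ has non-zero central charge for $t\gg0$, so $\ka$ is pointed.

Let $\kp_t$ be the slicing of $\sigma_Y^*(\beta(t),\omega(t))$. Then $\ka=\lim\kp_t(\phi_t,\phi_t+1]$ for certain $\phi_t\in\IR$. We have $\ko_p\in\kp_t(1)$, and the cohomology objects of $\ko_p$ are eventually constant. So $\lfloor\phi_t\rfloor$ is eventually constant. After a shift, $0\leq\phi_t<1$ and all $\ko_p$ lie in $\ka$.

By \eqref{perturb}, every $E\in\ka$ lies in hearts $\kb(b,a)$ with arbitrarily large $a$. Fix $H$. By Lemma \ref{sandwich},
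\[ \mu_H^-(\kh^0E)-\mu_H^+(\kh^{-2}E)\geq2a . \]
Hence $\kh^{-2}E=0$ or $\kh^0E$ is torsion. Since $\ka$ is closed under direct sums, the same alternative holds for all $E\in\ka$.

In the first case $\ka$ is a tilt of $\Coh(Y,\alpha)$. In the second case $\ID E$ has no cohomology in degrees $\leq-2$, because $\kh^{-2}(\ID E)=\mathcal Hom(\kh^0E,\ko_Y)=0$. It has none in positive degrees, because $\Hom(\ID E,\ko_p[i])=\Hom(\ko_p,E[i])=0$ for $i<0$. So $\ID\ka$ is a tilt of $\Coh(Y,\alpha^{-1})$.
\end{proof}

\subsection{Tame geodesics}
A tame path need not have a limiting heart, since it may oscillate. Over a geodesic, the limit exists once $g(t)$ is removed.

\begin{thm}\label{geodesiclimit}
Let $\beta(t)+i\omega(t)$ be a geodesic tending to $v_0$. Assume for $t\gg0$ that $\omega(t)$ is nef and $Z_t=Z_{\beta(t),\omega(t)}$ lies in $\kp_0^+$. Then $\sigma_Y^*(\beta(t),\omega(t))$ has a limiting heart. It is the tilt whose torsion class consists of the sheaves all of whose quotients $G\neq0$ satisfy $Z_t(G)\in\IH\cup\IR_{<0}$ for $t\gg0$.
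\end{thm}
\begin{proof}
Let $(\kt_t,\kf_t)$ be the torsion pair \eqref{wallheart}. Let $E$ be a sheaf and $A_t\subset E$ its $\kt_t$-part. It suffices to show that $A_t$ is eventually constant. Note that $A_t$ maximises $\Im Z_t$ among the subsheaves of $E$.

We claim that $A_{t'}$ also maximises $\Im Z_t$, for all $t,t'\gg0$. In the linear case the forms $\Im Z_t$ are proportional, and this is clear.

Otherwise use \eqref{geod}. The class $\eta$ is nef. Put $\beta_0=\lim\beta(t)$, and $\omega_0=\omega(t_0)$ for a large $t_0$. For $t\geq t_0$, the class $\omega(t)$ is interior to a two-dimensional cone of nef classes in $\langle\eta,\eta'\rangle$. So curves orthogonal to it are orthogonal to $\eta$ and $\eta'$. For $t\gg t_0$, the form $\Im Z_t$ is a positive multiple of
\[ \big(\eta.(c-r\beta_0)-\theta(t)\,r\big)+\eps(t)\,\omega_0.(c-r\beta_0), \]
where $\eps(t)>0$, and $\theta(t)\to0$ has constant sign. One fixed step $A^*$ of the $\mu_\eta$-filtration of $E$ maximises the first bracket for all $t\gg0$. Comparing $A_t$ with $A^*$, we see that $\omega_0.c(A_t)$ is bounded below.

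By Lemma \ref{groth}, only finitely many functions $t\mapsto\Im Z_t(A_{t'})$ occur. They are rational functions of $e^t$ and $e^{\kappa t}$, so one of them eventually exceeds all the others. This proves the claim.

Since $Z_t(A_t\cap A_{t'})+Z_t(A_t+A_{t'})=Z_t(A_t)+Z_t(A_{t'})$, the intersection maximises $\Im Z_t$ too. So $G=A_t/(A_t\cap A_{t'})$ lies in $\kt_t\cap\kf_{t'}$ and has $\Im Z_t(G)=0$. If $G$ had positive rank, it would have a $\mu_{\omega(t)}$-stable quotient with $\Im Z_t=0$. That quotient has $\Re Z_t>0$ by \eqref{bog}, contrary to \eqref{wallheart}. So $G$ is supported on points and on curves orthogonal to $\omega(t)$. Then $Z_t(G)=Z_{t'}(G)$, which forces $G=0$. By symmetry, $A_t=A_{t'}$.
\end{proof}

For ample $\omega(t)$ and a non-linear geodesic of type (I), the limit is the tilt for the lexicographically ordered slope $(\mu_\eta,\mu_{\eta'})$. When $\eta$ is the fibre class of a Weierstrass fibration, a heart of this kind appears in \cite{LLM}.

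\section{Construction of paths}

\begin{thm}\label{realisation}
Let $\Phi$ be a chart at $v$ and $\ka\subset\kd^b(Y,\alpha)$ an elementary heart. Then $\Phi(\ka)$ is the limiting heart of a tame path tending to $v$.
\end{thm}

Until the last step of the proof, $\ka=\langle\kf[1],\kt\rangle$ is a pointed tilt. We may assume $\kt\neq0$, since $\kt=0$ gives a shift of $\Coh(Y,\alpha)$. Then $\kt$ contains one skyscraper sheaf, and hence all of them because $\ka$ is pointed. We fix an ample class $H_0$ with $H_0^2=1$.

\subsection{Numerical data of a pointed tilt}
Let $M$ be the set of classes of non-zero objects of $\ka$. It is a countable semigroup with $0\notin M$. So the convex hull of a finite subset misses $0$, and some linear form is positive on that subset. Exhausting $M$ and interpolating, we find a path of linear forms $\lambda_s$ such that
\begin{equation}\label{lambda}
\lambda_s(v_0)=1,\qquad\lambda_s(u)>0\ \text{ for each }u\in M\text{ and }s\gg0 .
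\end{equation}

\begin{lem}\label{hmu}
There are a nef class $h$ and $\mu\in\IR\cup\{-\infty\}$ with the following properties.
\begin{enumerate}
\item If $\kt$ consists of torsion sheaves, then $h=0$ and $\mu=1$. Otherwise $h\neq0$, and $\mu$ is the infimum of $\mu_h$ on the sheaves of positive rank in $\kt$.
\item For $F\in\kf$ and real $\mu'\geq\mu$ we have $h.c(F)\leq\mu'r(F)$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $\kt$ contains a torsion free sheaf $T\neq0$. An accumulation point of $\lambda_s/\|\lambda_s\|$ is a non-zero form $\eps d+h.c+\gamma r$ which is non-negative on $M$. In particular $\eps\geq0$. For an effective divisor $D$, the sheaf $T|_{nD}\in\kt$ has class
\[ \big(0,\ n\,r(T)D,\ n\,D.c(T)-\tfrac12n^2r(T)D^2\big). \]
Taking $D$ ample gives $\eps=0$, and then $h$ is nef. If $h\neq0$, then $\mu\geq-\gamma$ and (2) follows.

If $h=0$, then $\gamma>0$ and $\kf$ consists of torsion sheaves. Repeat the argument with the restrictions of the $\lambda_s$ to classes of rank zero. This yields a nef $h\neq0$ with $h.c\leq0$ on $\kf$.
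\end{proof}

Call a sheaf \emph{vertical} if it is torsion and $h.c=0$. The torsion sheaves in $\kf$ are vertical. For $h\neq0$ there are two possibilities. If $h$ is proportional to a rational isotropic class, we scale it to be the fibre class $f$ of an elliptic fibration \cite[Ch.~2]{Hu}. The curves orthogonal to $h$ are then the fibre components. Otherwise $h^\perp\cap\NS(Y)$ is negative definite, and these curves form a finite negative definite configuration of $(-2)$-curves.

If $h=0$ or the infimum $\mu$ is attained, put $\mu_s=\mu$. Otherwise let $\mu_s>\mu$ be a continuous function converging to $\mu$. Put
\[ \delta_s=h.c-\mu_sr . \]
For $E\in\kt$ let $\Sigma(E)\subset M$ be the set of classes of non-zero quotients of $E$. For $E\in\kf$ let $\Sigma(E)\subset M$ be the set of negatives of classes of non-zero subsheaves.

\begin{lem}\label{uniform}
We can choose $\mu_s$, and modify $\lambda_s$ keeping $\lambda_s(v_0)=1$, so that the following hold.
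\begin{enumerate}
\item For every $E\in\kt\cup\kf$ there is an $s_0$ such that each $u\in\Sigma(E)$ satisfies either $\delta_s(u)>0$ for all $s\geq s_0$, or $\delta_s(u)=0<\lambda_s(u)$ for all $s\geq s_0$.
\item If $h^2=0$, then $\lambda_s(0,h,\mu_s)>0$ for $s\gg0$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Ad 1.} We prove this for any choice of $\mu_s$ and any $\lambda_s$ satisfying \eqref{lambda}. If $E\in\kt$ and the infimum is not attained, take $s_0$ so large that $\mu_s<\mu_h^-(E)$ for $s\geq s_0$. In all cases $\delta_s\geq0$ on $\Sigma(E)$, and the subset $\Sigma_0$ where it vanishes is independent of $s\geq s_0$.

We claim that $\Sigma_0$ lies in finitely many translates of a monoid $M_0$ generated by finitely many elements of $M$. By Dickson's lemma it then lies in $\Sigma_1+M_0$ for a finite subset $\Sigma_1\subset\Sigma_0$, and (1) follows from \eqref{lambda}.

Filter $E$ by its torsion subsheaf $E_0$ and by $\mu_h$-stable sheaves $E_j$, refining the Harder--Narasimhan filtration. An element of $\Sigma_0$ comes from a subsheaf $A\subset E$. Up to a fixed translation it equals $\sum\ch(G_j)$, where $G_j=E_j/A_j$ are the induced quotients. By Lemma \ref{groth}, $\ch(G_0)$ lies in finitely many translates of $\IN v_0$.

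If $E\in\kt$, the numbers $\delta_{s_0}(G_j)$ are non-negative with sum zero. If $E\in\kf$, the same holds for the numbers $-\delta_{s_0}(A_j)$. So they vanish. For $j>0$, stability leaves two cases: either $A_j=0$, or $G_j$ is vertical and $\mu_h(E_j)\geq\mu_{s_0}$.

In the second case $h\neq0$ and $A_j$ is stable. Write $\ch(G_j)=(0,D,d)$. Then \eqref{simple} for $A_j$ gives
\begin{equation}\label{quad}
r(E_j)\,d\geq c(E_j).D-\tfrac12D^2-O(1).
\end{equation}
Write $D=nf+\sum n_CC$ with non-negative coefficients, where the $C$ are the $(-2)$-curves orthogonal to $h$ and $\sum n_CC$ contains no whole fibre. If there is no fibration, omit all terms involving $f$. Proper subsets of a fibre are negative definite, so $-D^2\geq\eps\sum n_C^2-O(1)$ for some $\eps>0$.

Choose a torsion free $T\in\kt$ of rank $r>0$ with $\mu_h(T)\leq\mu_{s_0}$. We have $\ch(T|_f)=r\,(0,f,\mu_h(T))$. By \eqref{quad}, the class
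\[ \ch(G_j)-\lfloor n/r\rfloor\ch(T|_f)-\sum\lfloor n_C/r\rfloor\ch(T|_C) \]
has bounded $c$, and its $d$ is bounded below. So the claim holds with $M_0$ generated by $v_0$, $\ch(T|_f)$ and the $\ch(T|_C)$.

\emph{Ad 2.} For $h=0$ this is the equation $\lambda_s(v_0)=1$.

Let $h=f$, and define $\theta_s$ by $\lambda_s(0,f,\theta_s)=0$. For every torsion free $T\neq0$ in $\kt$, \eqref{lambda} applied to $T|_f$ gives $\theta_s<\mu_h(T)$ for $s\gg0$. If the infimum is attained we are done. Otherwise take $\mu_s=\max(\theta_s,\mu)+1/s$.

Finally let $\IR h$ be an irrational isotropic line. Let $N_0$ be the group of numerical classes killed by $\delta_s$ for $s\gg0$. Its elements of rank zero have $c\in h^\perp\cap\NS(Y)$, which is negative definite. Hence $(0,h,0)\notin N_0\otimes\IR$. Choose a linear form which vanishes on $N_0$, in particular on $v_0$, and is positive on $(0,h,0)$. Adding large multiples of it to $\lambda_s$ achieves (2) and does not affect (1).
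\end{proof}

We restrict $s$ to a range in which (2) holds. A \emph{test sheaf} is a sheaf in $\kt\cup\kf$ which is either torsion, or has vertical torsion subsheaf and $\mu_h$-semi-stable torsion free quotient.

\begin{lem}\label{test}
Each of $\kt$ and $\kf$ is generated under extensions by its test sheaves.
\end{lem}
\begin{proof}
For a sheaf $E$ of positive rank, let $E'\subset E$ be the preimage of the maximal destabilising subsheaf of its torsion free quotient.

If $E\in\kf$, then $E'$ is a test sheaf. The other Harder--Narasimhan factors have slope $<\mu$. They receive no non-zero map from $\kt$, so they lie in $\kf$.

For $\kt$ it suffices, by noetherian induction, to find a non-zero test sheaf of $\kt$ inside each $E\neq0$ in $\kt$. If the torsion subsheaf of $E$ is not in $\kf$, take its $\kt$-part. Otherwise it is vertical, and we may assume $E'\neq E$. Then $\mu_h(E')>\mu_h^-(E)\geq\mu$. By Lemma \ref{hmu}(2), the $\kf$-quotient of $E'$ is vertical. So the $\kt$-part of $E'$ is a non-zero test sheaf.
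\end{proof}

\subsection{The main estimate}
Write $\lambda_s=d-b_s.c+\gamma_sr$, and let $s$ vary in a compact interval. For $t\gg0$ we have $t\delta_s+\lambda_s=\ell_{b,a}$ with
\begin{equation}\label{ba}
b=b_s-th,\qquad a^2=t^2h^2+2t\,\lambda_s(0,h,\mu_s)+O(1).
\end{equation}
By Lemma \ref{uniform}(2), $a\to\infty$ as $t\to\infty$, uniformly in $s$. Put $\kb_{s,t}=\kb(b,a)$.

\begin{prop}\label{estimate}
Let $E$ be a test sheaf, let $s_0$ be as in Lemma \ref{uniform}, and let $J\subset[s_0,\infty)$ be a compact interval. For $t\gg0$ and all $s\in J$, the heart $\kb_{s,t}$ contains $E$ if $E\in\kt$, and contains $E[1]$ if $E\in\kf$.
\end{prop}
\begin{proof}
All estimates are for $t\to\infty$, uniformly in $s\in J$. Write $\ell=\ell_{b,a}$.

Since $H_0.b-a\to-\infty$, we have $E\in\ka(b+\xi H_0,H_0)$ for some $|\xi|<a$. Cut its Harder--Narasimhan filtration at the phase $\phi$ of \eqref{param}. We get a triangle
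\[ A\to E\to Q,\qquad A,\ Q[1]\in\kb_{s,t}, \]
in which $A$ is a sheaf and $\ell(A)\geq0\geq\ell(Q)$. Let $K=\ker(A\to E)=\kh^{-1}(Q)$. By Lemma \ref{sandwich}, $K$ is torsion free, and for \emph{every} ample $H$ with $H^2=1$,
\begin{equation}\label{AK}
\mu_H^+(K)\leq H.b-a,\qquad\mu_H^-(A)\geq H.b+a .
\end{equation}
Let $E_0\subset E$ be the torsion subsheaf, $\bar E=E/E_0$, and $I\subset\bar E$ the image of $A$. In Steps 1--3 we show that $K=0$ and that $H_0.c(A)$ is bounded below.

\smallskip
\emph{Step 1. The case $I=0$.} Here $r(A)=r(K)$, and \eqref{AK} gives $2a\,r(K)\leq H_0.c(E_0)$. So $K=0$ and $A\subset E_0$. If $h=0$, then $H_0.b+a\to\infty$, so $I=0$ by \eqref{AK}. In Steps 2 and 3 we therefore assume $I\neq0$ and $h\neq0$.

\smallskip
\emph{Step 2. An adapted polarisation.} Put $\mu'=\max(\mu_h(\bar E),\mu_s)$ and
\[ \omega=(t-t_1)h+\eps H_0,\qquad\text{where}\quad\eps\,h.H_0=\mu'-h.b_s+t_1h^2 . \]
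We fix the constant $t_1$ so that $\eps=\eps(s)$ is positive on $J$. If $h^2=0$, this is automatic by Lemma \ref{uniform}(2). Then $\omega$ is ample. The class $\nu=\omega+b$ is independent of $t$ and satisfies $h.\nu=\mu'$.

Let $R=\sqrt{\omega^2}$ and $H=\omega/R$, and write $\xi(G)=\mu_H(G)-H.b$. Evaluating $\ell$ on $(1,\nu,\frac12\nu^2)$ gives
\begin{equation}\label{Ra}
\tfrac12(R^2-a^2)=t(\mu'-\mu_s)+O(1).
\end{equation}
For $0\neq G\subset\bar E$ we have $R\,\xi(G)=R^2+\mu_\omega(G)-\omega.\nu$. Since $\bar E$ is $\mu_h$-semi-stable,
\begin{equation}\label{xi}
R\,\xi(G)\leq R^2+t(\mu_h(\bar E)-\mu')+\eps\,\mu_{H_0}(G)+O(1).
\end{equation}
Here $\mu_{H_0}(G)$ is bounded above.

By Lemma \ref{uniform}(1), the sign of $\mu_h(\bar E)-\mu_s$ is constant on $J$. If it is negative, then $Ra=R^2+O(1)$ by \eqref{Ra}. Then \eqref{xi} gives $\xi(I)<a$, contrary to \eqref{AK}. Hence $\mu'=\mu_h(\bar E)\geq\mu_s$.

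\smallskip
\emph{Step 3. Bogomolov's inequality.} By \eqref{Ra} and \eqref{xi} there is a constant $c_0>0$ such that $R'=R+c_0/R$ satisfies $R'\geq a$, and $R'\geq\xi(G)$ for all $0\neq G\subset\bar E$. Since $E_0$ is vertical, \eqref{Ra} gives
\begin{equation}\label{lE}
2\ell(E)=r(E)(R'^2-a^2)+O(1).
\end{equation}
The torsion subsheaf $A_0$ of $A$ embeds in $E_0$. So $\ell(A_0)=\lambda_s(A_0)$ is bounded above by Lemma \ref{groth}.

Let $\bar A=A/A_0$ and $\bar K=\ker(\bar A\to\bar E)$. Then $K\subset\bar K$, and $\bar K/K$ is a subquotient of $E_0$. Since $H.c(E_0)\to0$, \eqref{AK} shows that $\xi\leq0$ on all non-zero subsheaves of $\bar K$.

Let $r_i$ and $\xi_i$ be the ranks and the values of $\xi$ of the $\mu_H$-Harder--Narasimhan factors of $\bar A$. We have $\xi_i\geq a$ by \eqref{AK}. So the first factor maps non-trivially to $\bar E$, and $\xi_i\leq R'$. Now \eqref{bog} gives
\begin{align*}
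2\ell(\bar A)&\leq\sum r_i(\xi_i^2-a^2)\leq(R'+a)\sum r_i(\xi_i-a)\\
&\leq(R'+a)\big(r(I)(\xi(I)-a)-a\,r(K)\big)\\
&\leq r(E)(R'^2-a^2)-(R'+a)\big(r(I)(R'-\xi(I))+a\,r(K)\big).
\end{align*}
Since $\ell(A)\geq\ell(E)$, comparison with \eqref{lE} yields
\[ (R'+a)\big(r(I)(R'-\xi(I))+a\,r(K)\big)\leq O(1). \]
Both summands are non-negative. Hence $K=0$ and $R\,\xi(I)\geq R^2-O(1)$. By \eqref{xi}, $\mu_{H_0}(I)$ is bounded below, and so is $H_0.c(A)$.

\smallskip
\emph{Step 4. Conclusion.} We now know that $A$ is a subsheaf of $E$. Suppose that the proposition fails at $(s,t)$. Put $u=\ch(E/A)$ if $E\in\kt$, and $u=-\ch(A)$ if $E\in\kf$. Then $u\in\Sigma(E)$ and $\ell(u)\leq0$.

By Lemma \ref{groth}, the classes $u$ arising in this way have finitely many values of $(r,c)$, and $d$ is bounded below. So each of them lies in $u'+\IN v_0$, for one of finitely many $u'\in\Sigma(E)$. By Lemma \ref{uniform}(1), $\ell(u')=t\delta_s(u')+\lambda_s(u')$ is positive on $J$ for $t\gg0$. This is a contradiction.
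\end{proof}

\subsection{Proof of the realisation theorem}

\begin{proof}[Proof of Theorem \ref{realisation}]
Let $\ka$ be a pointed tilt. Consider the objects $T$ and $F[1]$ for test sheaves $T\in\kt$ and $F\in\kf$. By Lemma \ref{galois} we can pick a sequence $E_1,E_2,\dots$ of them such that each of these objects is conjugate to some $E_i$.

Choose a continuous function $t(s)$ which is so large on $[n,n+1]$ that $a\geq n$, and that Proposition \ref{estimate} applies to all $E_i$ with $i\leq n$ and $s_0(E_i)\leq n$. Then $\lim\kb_{s,t(s)}$ contains every $E_i$. It is closed under conjugation and extensions. By Lemma \ref{test} it contains $\ka$, so it equals $\ka$.

Take $H=H_0$ and $\xi=0$ in \eqref{param}. Then $\kb_{s,t(s)}=\kp_s(\frac12,\frac32]$, where $\kp_s$ is the slicing of
\[ \sigma_Y\big(b(s),\sqrt{a(s)^2+2}\,H_0\big). \]
This path is tame and tends to $v_0$. Rotating it by the phase $\frac12$ gives the required path.

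It remains to treat $\ID\ka$, for a pointed tilt $\ka$ of $\Coh(Y,\alpha^{-1})$. The functor $\ID$ fixes the $\ko_p$ and changes the sign of $c$. By Theorem \ref{known}(2), it takes $\sigma_Y(\beta,\omega)$-semi-stable objects of phase $\phi$ to $\sigma_Y(-\beta,\omega)$-semi-stable objects of phase $2-\phi$. So there is a tame path with slicings $\kp'_s$ such that each object of $\ID\ka$ eventually lies in $\kp'_s[\frac12,\frac32)$.

The maximal phase of an object is continuous in $s$, and only countably many such functions occur, by Lemma \ref{galois}. Hence there is a continuous $\eps(s)>0$ such that each object of $\ID\ka$ eventually lies in $\kp'_s(\frac12-\eps(s),\frac32-\eps(s)]$. Rotating by $\frac12-\eps(s)$ gives the required path. Shifts of these hearts are obtained by shifting the path.
\end{proof}

For a non-zero sheaf $E$, let $p(E)$ be the polynomial $\chi(V,E(n))$ divided by its leading coefficient. We order these polynomials lexicographically within each degree, and regard those of smaller degree as larger.

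\begin{cor}\label{rankone}
Let $\rho=1$. Up to shift, duality and the choice of a chart, the limiting hearts at a cusp are exactly the following tilts. For an upper set $\Lambda$ of reduced Hilbert polynomials, $\kt$ and $\kf$ are generated by the Gieseker--Simpson semi-stable sheaves with $p\in\Lambda$ and $p\notin\Lambda$, respectively.
\end{cor}
\begin{proof}
All paths are tame, so we have to identify the pointed tilts. A torsion pair is of the stated form if and only if $p(T)>p(F)$ for all non-zero $T\in\kt$ and $F\in\kf$. Such a tilt is pointed.

Conversely, suppose that $p(T)\leq p(F)$ in a pointed tilt. The sheaf $F$ is not zero-dimensional. If $r(T)>0$, then $h$ is ample, and Lemma \ref{hmu} shows that $F$ has positive rank and the same slope as $T$. Otherwise both sheaves are one-dimensional. In either case $m\ch(F)=m'\ch(T)+nv_0$ with integers $m,m'>0$ and $n\geq0$. This contradicts pointedness.
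\end{proof}

\section{Exotic hearts}

\begin{thm}\label{exotic}
Let $[v]$ be a standard cusp such that $Y$ contains infinitely many $(-2)$-curves. There are uncountably many limiting hearts of paths tending to $v$ which are not the image of an elementary heart under any equivalence $\kd^b(Y',\alpha')\to\kd$. The paths can be chosen with central charges $\Exp_v(x(t)+iy(t))$.
\end{thm}

We identify $\kd$ with $\kd^b(Y)$ by a chart \cite[Prop.~7.11]{Ha}, and fix an integral ample class $H$.

\subsection{Crossing one wall}
Let $C$ be a $(-2)$-curve, $S=\ko_C(k)$, and $T_S$ the spherical twist. The class $\omega_C=2H+(H.C)C$ is nef and big, and $C$ is the only curve orthogonal to it.

By \cite[Thm.~12.1]{Br2}, $T_S$ maps the wall of type $(C_k)$ of the geometric chamber to the wall of type $(C_{k-1})$. Computing central charges, this says that
\begin{equation}\label{cross}
\sigma_Y^*(\beta,q\,\omega_C)=(T_S)_*\,\sigma_Y^*(\beta-\tfrac12C,q\,\omega_C)\quad\text{if }\beta.C=k+\tfrac12,\ q\geq1 .
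\end{equation}
We also have
\begin{equation}\label{twist}
T_S(S)=\ko_C(k)[-1],\qquad T_S(\ko_C(k+1))=\ko_C(k-1)[1].
\end{equation}

By an associated point of a complex we mean an associated point of one of its cohomology sheaves. For a closed point $p$, let $\len_p(G)$ be the total length of the maximal subsheaves of the $\kh^i(G)$ supported at $p$.

\begin{lem}\label{length}
Let $G\in\kd^b(Y)$, and assume that the generic point of $C$ is not associated to $G$. For $k\ll0$, the object $G'=T_S^{-1}G$ has the following properties.
\begin{enumerate}
\item There are exact sequences $0\to S^{\oplus n_i}\to\kh^i(G')\to\kh^i(G)\to0$.
\item If $G$ is a sheaf without associated points on $C$, then $G'$ is a sheaf.
\item We have $\len_p(G')\leq\len_p(G)$. The inequality is strict if $p\in C$ and $\len_p(G)>0$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the triangle $G'\to G\to R\Hom(G,S)^\vee\otimes S$. For $k\ll0$ we have $\Hom(\kh^iG,S)=0$ for all $i$, which gives (1). If $G$ is a sheaf, the only possible cohomology of $G'$ outside degree zero is $\kh^{-1}(G')=\Hom(S,G)\otimes S$. This gives (2).

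Let $E=\kh^i(G)$ and $E'=\kh^i(G')$, and let $Z\subset E$ be the maximal subsheaf supported at $p$. The corresponding subsheaf of $E'$ injects into $Z$, by (1). Suppose that $p\in C$, that $Z\neq0$, and that $Z$ lifts to $E'$.

The map $\Hom^*(G,S)\to\Hom^*(G',S)$ is zero. In the spectral sequence with terms $\Ext^j(\kh^i(-),S)$, the column $j=1$ meets no differential. So $\Ext^1(E,S)\to\Ext^1(E',S)$ is zero, and hence so is $\Ext^1(E,S)\to\Ext^1(Z,S)$.

But the last map is surjective. Indeed, $Z$ is a direct summand of the maximal zero-dimensional subsheaf $Z'\subset E$, and $\Ext^2(E/Z',S)=\Hom(S,E/Z')^\vee=0$. Moreover $\Ext^1(Z,S)\neq0$, because $\chi(Z,S)=0$ and $\Hom(S,Z)\neq0$. This contradiction proves (3).
\end{proof}

\subsection{Crossing infinitely many walls}

\begin{proof}[Proof of Theorem \ref{exotic}]
Only countably many points lie on two $(-2)$-curves. A diagonal argument therefore gives a sequence of distinct $(-2)$-curves such that each closed point lies either on finitely many of them or on almost all of them. Let $B$ be the set of points of the second kind.

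Call $C$ \emph{admissible} for an object $G$ if its generic point is not associated to $G$, and if a closed associated point of $G$ lies on $C$ exactly when it lies in $B$. For a given $G$, almost all curves of the sequence are admissible.

Fix a list $G_1,G_2,\dots$ of representatives of all conjugacy classes of objects.

\smallskip
\emph{Step 1. The path.} We build the path in stages. After stage $n$ we have an auto-equivalence $\Psi_n$ and a path ending at $(\Psi_n)_*\sigma_Y(\beta_n,q_nH)$. We also have a sheaf $E_n\in\ka(\beta_n,H)$ without associated points in $B$, and a current member $G$ of the list. We start with $\Psi_0=\mathrm{id}$, $\beta_0=0$, $q_0=2$, $E_0=0$ and $G=G_1$.

Choose a curve $C$ of the sequence which is admissible for $E_n\oplus\Psi_n^{-1}G$. Then choose $k\ll0$ and $q=q_{n+1}\gg q_n$. Put
\[ S=\ko_C(k),\qquad\Psi_{n+1}=\Psi_nT_S,\qquad\beta=\frac{k+1/2}{H.C}\,H, \]
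\[ E_{n+1}=T_S^{-1}E_n\oplus\ko_C(k)\oplus\ko_C(k+1). \]
By Lemma \ref{length}, $E_{n+1}$ is a sheaf without associated points in $B$. If $\Psi_{n+1}^{-1}G$ has no associated point in $B$, we add its cohomology sheaves to $E_{n+1}$ as further summands and pass to the next member of the list. By Lemma \ref{length}(3), this happens for each $G$ after finitely many stages.

Let $\beta'=\beta-\frac12C$. Subtract a large multiple of $H$ from $\beta'$ to get a class $\beta_{n+1}$ with $E_{n+1}\in\ka(\beta_{n+1},H)$. We extend the path along the straight segments
\begin{align*}
(\beta_n,q_nH)&\to(\beta,qH)\to(\beta,q\,\omega_C)&&\text{in the chart }\Psi_n,\\
(\beta',q\,\omega_C)&\to(\beta',qH)\to(\beta_{n+1},qH)&&\text{in the chart }\Psi_{n+1}.
\end{align*}
The two pieces fit together by \eqref{cross}.

The $\Psi_n$ fix $v_0$, so they preserve the function $m$ of Lemma \ref{core}. We take $q$ so large that $m>n$ on the segment from $qH$ to $q\,\omega_C$. Then the resulting path tends to $v_0$.

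\smallskip
\emph{Step 2. The object $\Psi_nE_n$ lies in the heart along the new segments.} On the first segment this follows from the slope inequality at its two ends.

The sheaf $E_n$ is a quotient of a sum of copies of $\kl=\ko_Y(-lH)$, for some $l$ independent of $k$. The sheaf $T_S^{-1}E_n$ has the same torsion free quotient as $E_n$. Since $k\ll0$, both sheaves satisfy $\mu_\omega^-\geq-l\,H.\omega>\beta.\omega\geq\beta'.\omega$ for all ample $\omega$. This settles all points of the segments except $(\beta,q\,\omega_C)$.

At that point it suffices to check \eqref{wallheart} for $\kl$. A non-zero quotient of $\kl$ has $\Im Z>0$, unless its class is a sum of classes of points and of sheaves $\kl(-jC)|_C$ with $j\geq0$. These line bundles have degree greater than $k$, so then $Z\in\IR_{<0}$.

\smallskip
\emph{Step 3. The limit is a heart.} Let $\kc$ be the limit of the hearts along the path. Since $\Psi_nE_n$ is a summand of $\Psi_{n+1}E_{n+1}$, Step 2 shows that it lies in $\kc$. So every $G_i$ has a finite filtration by shifts of objects of $\kc$, with decreasing shifts.

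Conjugation commutes with the $\Psi_n$, so it preserves $\kc$ by Lemma \ref{galois}. Hence every object has such a filtration. There are no morphisms of negative degree between objects of $\kc$. By \cite[Lem.~3.2]{Br1}, $\kc$ is a heart. The construction also shows that each object of $\kc$ lies in $\Psi_n\Coh(Y)$ for $n\gg0$.

\smallskip
\emph{Step 4. Counting.} At each stage we branch into two constructions, using $k$ and $k-1$. There are finitely many branches at stage $n$, so we can use the same curve $C$ in all of them. Suppose that two infinite branches separate after stage $n$. By \eqref{twist}, one limit contains $\Psi_n\ko_C(k-1)[1]$ and the other contains $\Psi_n\ko_C(k-1)[-1]$. So we obtain uncountably many distinct hearts.

Let $\Pi_0$ be the set of classes which have $r>0$, or have $r=0$ and $c\neq0$ effective, or are positive multiples of $v_0$. Let $\Pi$ be the set of classes which lie in $\Psi_n(\Pi_0)$ for $n\gg0$. Then $\Pi\cap-\Pi=\emptyset$, and $\Pi$ contains the classes of all non-zero objects of $\kc$. The twist $T_S$ preserves the rank, fixes $v_0$, and acts on $c$ by the reflection in $C$ when $r=0$. So $\Pi$ does not depend on the branch.

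A given heart has at most one tilt whose non-zero objects have classes in $\Pi$. Indeed, the torsion class must consist of the objects all of whose non-zero quotients have classes in $\Pi$.

Finally, $X$ has finitely many twisted Fourier--Mukai partners \cite{HS}. The group $\Aut(\kd)$ is countable: the kernel of an auto-equivalence is simple and rigid, since $HH^1(Y)=0$, so it is an isolated point of the moduli space of \cite{Lie} and is defined over $\Bbbk$. Therefore all images of elementary hearts are tilts of countably many hearts, namely the images of the categories of sheaves and of their duals. Only countably many of our hearts can be among them.
\end{proof}

\begin{thebibliography}{AMRT}

\bibitem[AMRT]{AMRT} A.~Ash, D.~Mumford, M.~Rapoport, Y.-S.~Tai, \emph{Smooth compactifications of locally symmetric varieties}, 2nd ed., Cambridge University Press, 2010.

\bibitem[BB]{BB} W.~Baily, A.~Borel, Compactification of arithmetic quotients of bounded symmetric domains, \emph{Ann. of Math.} 84 (1966).

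\bibitem[Ba1]{Ba1} A.~Bayer, Polynomial Bridgeland stability conditions and the large volume limit, \emph{Geom. Topol.} 13 (2009).

\bibitem[Ba2]{Ba2} A.~Bayer, A short proof of the deformation property of Bridgeland stability conditions, \emph{Math. Ann.} 375 (2019).

\bibitem[BM]{BM} A.~Bayer, E.~Macr\`i, Projectivity and birational geometry of Bridgeland moduli spaces, \emph{J. Amer. Math. Soc.} 27 (2014).

\bibitem[Br1]{Br1} T.~Bridgeland, Stability conditions on triangulated categories, \emph{Ann. of Math.} 166 (2007).

\bibitem[Br2]{Br2} T.~Bridgeland, Stability conditions on K3 surfaces, \emph{Duke Math. J.} 141 (2008).

\bibitem[CLSY]{CLSY} T.~Collins, J.~Lo, Y.~Shi, S.-T.~Yau, Weak stability conditions as limits of Bridgeland stability conditions, arXiv:2410.02466.

\bibitem[GKP]{GKP} D.~Greb, S.~Kebekus, T.~Peternell, Movable curves and semistable sheaves, \emph{Int. Math. Res. Not.} (2016).

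\bibitem[Ha]{Ha} H.~Hartmann, Cusps of the K\"ahler moduli space and stability conditions on K3 surfaces, \emph{Math. Ann.} 354 (2012). Numbering as in arXiv:1012.3121.

\bibitem[Hu]{Hu} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[HMS]{HMS} D.~Huybrechts, E.~Macr\`i, P.~Stellari, Stability conditions for generic K3 categories, \emph{Compos. Math.} 144 (2008).

\bibitem[HS]{HS} D.~Huybrechts, P.~Stellari, Equivalences of twisted K3 surfaces, \emph{Math. Ann.} 332 (2005).

\bibitem[Li]{Li} C.~Li, A real reduction of the manifold of Bridgeland stability conditions, arXiv:2506.21995.

\bibitem[Lie]{Lie} M.~Lieblich, Moduli of complexes on a proper morphism, \emph{J. Algebraic Geom.} 15 (2006).

\bibitem[LLM]{LLM} W.~Liu, J.~Lo, C.~Martinez, Fourier--Mukai transforms and stable sheaves on Weierstrass elliptic surfaces, arXiv:1910.02477.

\bibitem[Lo]{Lo} E.~Looijenga, Compactifications defined by arrangements II, \emph{Duke Math. J.} 119 (2003).

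\bibitem[Ma]{Ma} S.~Ma, On the 0-dimensional cusps of the K\"ahler moduli of a K3 surface, \emph{Math. Ann.} 348 (2010).

\bibitem[Po1]{Po1} A.~Polishchuk, Constant families of t-structures on derived categories of coherent sheaves, \emph{Mosc. Math. J.} 7 (2007).

\bibitem[Po2]{Po2} A.~Polishchuk, Boundary t-structures on derived categories of abelian surfaces. I, arXiv:2612.02775.

\bibitem[RV]{RV} A.-A.~Robotis, N.~Vilches, Degenerate complex structures on surfaces and stability conditions, arXiv:2610.40035.

\bibitem[TX]{TX} R.~Tramel, B.~Xia, Bridgeland stability conditions on surfaces with curves of negative self-intersection, arXiv:1702.06252.

\bibitem[Xu]{Xu} C.~Xu, Bridgeland stability and Gieseker stability I: Limit stability, arXiv:2610.37032.

\bibitem[Yo]{Yo} K.~Yoshioka, Moduli spaces of twisted sheaves on a projective variety, \emph{Adv. Stud. Pure Math.} 45 (2006).

\end{thebibliography}

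\end{document}
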